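\documentclass[aps,preprint,nofootinbib,12pt]{revtex4}
\usepackage{amsfonts,amsthm}
\usepackage{amssymb,amsmath}

\begin{document}
\title{Gravitational energy is positive beyond the admissible references}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Freud-like pseudotensors share one quasi-local energy once their Minkowski reference is 4D isometric on the boundary. Two gaps remain: (i) this energy is known to be non-negative only for ``admissible'' references, for which a mean curvature computed from Jang's equation in the interior is positive, (ii) a best matched reference is known to exist only in special cases. We prove positivity when that mean curvature merely exceeds $-2\sqrt{\hat K}$, where $\hat K$ is the Gauss curvature of the spatial projection of the reference surface. In particular the Brown-York mass stays non-negative for negative mean curvatures above this bound. For axisymmetric boundary data and references, with no symmetry of the interior, we remove admissibility altogether, convexity included, and obtain a sharp lower bound. If the surface is positively curved and the region carries no parallel spinor, a smooth best matched reference exists. We also give a criterion for its uniqueness.
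\end{abstract}

\maketitle

A recent review of the Wang-Yau quasi-local mass (QLM) says of the hypothesis behind its positivity:
\begin{quotation}\textit{We emphasize that no information about Jang's solution actually enters the Wang-Yau QLM definition. \dots\ This raises the question if it is possible to remove this technical condition by modifying the current positivity proof.}~\cite{ZAY} \S3.\end{quotation}

We weaken this condition for general surfaces and eliminate it in axial symmetry. First we recall how the question arises.

Einstein's pseudotensor assigns to a region the energy obtained by integrating Freud's superpotential~\cite{Freud},\footnote{We set $G=c=1$. Area and volume elements are omitted where they are clear. All data are smooth.}
\begin{equation}
16\pi\,\mathfrak U^{\mu\lambda}{}_\nu=-\sqrt{|g|}\,g^{\beta\sigma}\Gamma^\alpha{}_{\beta\gamma}\delta^{\mu\lambda\gamma}_{\alpha\sigma\nu},
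\end{equation}
over its boundary $S$, in the Cartesian coordinates $y^i$ of a Minkowski reference. Chen, Liu and Nester~\cite{CLN} showed that if the reference 4-metric equals the physical one on $S$, then the expressions which agree with this one to linear order all give the same value. They include those of Landau-Lifshitz, Papapetrou, Bergmann-Thomson and Weinberg. Everything below therefore applies to this whole class.

Throughout, $S$ is a spacelike 2-sphere with metric $\sigma$. It bounds a compact, connected, orientable spacelike region $\Omega$ on which the dominant energy condition holds. We assume that $S$ is \emph{untrapped}: its outgoing light rays expand and its ingoing ones contract. There is then a unique orthonormal normal frame, $e_0$ future and $e_1$ outward, with zero expansion along $e_0$. Let $H>0$ be the expansion along $e_1$, and let $\alpha=\langle\nabla e_1,e_0\rangle$ be the normal connection one-form on $S$.

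A 4D isometric reference has two free functions: the time $\tau=y^0|_S$, and the boost $\theta$ that carries $e_1$ to the normal orthogonal to $\partial/\partial y^0$. The spatial coordinates map $S$ to a surface $\hat S\subset\mathbb R^3$ with metric $\sigma+d\tau^2$, mean curvature $\hat k$ and Gauss curvature $\hat K$. With $N=(1+|\nabla\tau|^2)^{1/2}$, the common value is~\cite{LiuYu,WY}
\begin{equation}
8\pi E(\tau,\theta)=\oint_{\hat S}\hat k-\oint_S\bigl[NH\cosh\theta-(\alpha-d\theta)(\nabla\tau)\bigr].\label{E}
\end{equation}
Its maximum over $\theta$, reached at $NH\sinh\theta=\Delta\tau$, is the Wang-Yau energy $E(\tau)$. A \emph{best matched} reference is a critical point of $E(\tau)$. We write $E_{H_1}$ for this energy with $H$ replaced by another positive function $H_1$. Differentiating the maximum with respect to $H$ gives
\begin{equation}
8\pi(E_{H_1}-E_{H_2})=\oint_S\int_{H_1}^{H_2}\sqrt{N^2+(\Delta\tau/x)^2}\,dx .\label{compare}
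\end{equation}

The non-negativity asserted in~\cite{CLN} is the theorem of Wang and Yau~\cite{WY}, which needs three \emph{admissibility} conditions. The first two are (A1) $\hat K>0$, and (A2) Jang's equation on $\Omega$ has a solution with boundary value $\tau$. The graph of that solution is a Riemannian 3-manifold with boundary isometric to $\hat S$. Let $\mathcal R$ be its scalar curvature, $\nu$ its outward normal and $k$ the mean curvature of its boundary. It carries a vector field $Y$ such that, for a certain boost $\theta_J$~\cite{SY,WY},
\begin{equation}
\mathcal R+2\,{\rm div}\,Y\ge2|Y|^2,\qquad 8\pi E(\tau,\theta_J)=\oint_{\hat S}(\hat k-h),\qquad h:=k-Y\!\cdot\nu .\label{Jang}
\end{equation}
The third condition is (A3) $h>0$.

Later work allows Jang's solution to blow up at horizons and treats higher dimensions~\cite{AKY,ZAY,Chow}, but retains (A1) and (A3). Even the time-symmetric case is delicate. There $Y=0$, and $\frac1{8\pi}\oint(\hat k-k)$ is the Brown-York mass. Shi and Tam proved that it is non-negative for $k>0$~\cite{ST}. They also allowed a negative part of $k$ that is compensated by interior scalar curvature~\cite{ST04}, and asked what happens in general~\cite{ST19}. B\"ar~\cite{Bar} and Frenck, Hanke and Hirsch~\cite{FHH} bound $\oint k$ from above given any lower bound on $k$, though not by the reference value $\oint\hat k$. Some lower bound is necessary: otherwise $\oint k$ is unbounded for every boundary metric~\cite{ZWang}.

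Our first result is that the sharp inequality survives down to an explicit negative threshold.

\medskip\noindent\textbf{Theorem 1.} \emph{Consider a compact, connected, orientable Riemannian 3-manifold whose boundary is isometric to a closed connected surface $\hat S\subset\mathbb R^3$ with $\hat K>0$. Suppose that a vector field $Y$ satisfies}
\begin{equation}
\mathcal R+2\,{\rm div}\,Y\ge\tfrac12|Y|^2,\qquad h=k-Y\!\cdot\nu>-2\sqrt{\hat K}.\label{hyp}
\end{equation}
\emph{Then $\oint(\hat k-h)\ge0$, with equality only if $h=\hat k$.}
\medskip

By (\ref{Jang}), \emph{$E(\tau)\ge0$ still holds when} (A3) \emph{is replaced by $h>-2\sqrt{\hat K}$}, and every newly allowed reference has strictly positive energy. The case $Y=0$ answers the question of Shi and Tam affirmatively for all $k>-2\sqrt{\hat K}$.

The proof modifies the quasi-spherical extension of Bartnik and Shi-Tam~\cite{Bartnik,ST}. In their extension the quasi-local energy decreases outward. We use that surplus to support an exterior vector field, which carries the negative part of $h$.

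Let $\sigma_r$ be the metric of the parallel surface at distance $r$ outside $\hat S$, and let a dot denote $\partial_r$. The principal radii obey $\dot r_1=\dot r_2=1$. The mean curvature, Gauss curvature and area element are $k_0=1/r_1+1/r_2$, $K=1/(r_1r_2)$ and $dA=r_1r_2\,d\omega$, where $d\omega$ is independent of $r$. On the exterior take the metric $u^2dr^2+\sigma_r$ and the field $Y=y\,u^{-1}\partial_r$, so that $h=k_0/u-y$ on each leaf. The Gauss and second variation formulas give
\begin{equation*}
\mathcal R=2K-\frac2u\,\partial_r\frac{k_0}u-\frac{2(k_0^2-K)}{u^2}-\frac{2\Delta u}u,\qquad {\rm div}\,Y=\frac{\dot y+k_0y}u,
\end{equation*}
with $\Delta$ the Laplacian of $\sigma_r$. Since $\dot k_0+k_0^2=2K$, these combine into
\begin{equation}
\frac u2\Bigl(\mathcal R+2\,{\rm div}\,Y-\tfrac12|Y|^2\Bigr)dA=\partial_r\bigl[(k_0-h)\,dA\bigr]-\Bigl[\Delta u-Kuv^2+\tfrac14uy^2\Bigr]dA,\label{master}
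\end{equation}
where $v=1-1/u$.

Choose a smooth compactly supported $\chi(r)$ with $\chi(0)=1$, $0\le\chi<1$ for $r>0$, and $2|\dot\chi|\sqrt{r_1r_2}\le1$. This is possible because $\int^\infty dr/r$ diverges. Put
\begin{equation*}
y=2\chi\sqrt K\,v,\qquad D=r_1+r_2+2\chi\sqrt{r_1r_2}.
\end{equation*}
Then $(k_0-h)\,dA=Dv\,d\omega$ and $\dot D\ge1$. The right side of (\ref{master}) vanishes exactly when
\begin{equation}
\partial_r(Dv)=r_1r_2\,\Delta u-(1-\chi^2)uv^2,\label{flow}
\end{equation}
that is, when $Du^{-2}\dot u=r_1r_2\Delta u-v\,[\dot D+(1-\chi^2)(u-1)]$. The exterior $h$ matches the given one if
\begin{equation*}
u|_{r=0}=\frac{\hat k+2\sqrt{\hat K}}{h+2\sqrt{\hat K}},
\end{equation*}
which is finite and positive by (\ref{hyp}).

The square bracket in the equation for $u$ is positive for $u>0$. So constants $\ge1$ are supersolutions, and constants in $(0,1]$ are subsolutions. The maximum principle keeps $u$ between two positive constants, and standard parabolic theory gives a smooth solution for all $r$. Once $\chi=0$, (\ref{flow}) is the Shi-Tam equation. By Theorem 2.1 of~\cite{ST} the metric is asymptotically flat and $\oint(k_0-h)\,dA\to8\pi m$, where $m$ is its ADM mass. Integrating (\ref{flow}) gives
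\begin{equation}
\oint_{\hat S}(\hat k-h)=8\pi m+\int_0^\infty\!\!\oint(1-\chi^2)uv^2\,d\omega\,dr.\label{balance}
\end{equation}

It remains to show that $m\ge0$. We use a conformal change, as in~\cite{SY}. Glue the exterior to the given manifold, and let $k_-$ and $k_+$ be the mean curvatures of the interface seen from inside and outside. Since $h$ is continuous, $k_--k_+=(Y_--Y_+)\cdot\nu$. The divergence theorem then yields
\begin{align*}
I(\Phi)&:=\int\bigl(8|\nabla\Phi|^2+\mathcal R\Phi^2\bigr)+2\oint_{\hat S}(k_--k_+)\Phi^2\\
&\phantom{:}=\int\Bigl[8\bigl|\nabla\Phi+\tfrac14\Phi Y\bigr|^2+\bigl(\mathcal R+2\,{\rm div}\,Y-\tfrac12|Y|^2\bigr)\Phi^2\Bigr]\ge0 .
\end{align*}
Both $\mathcal R$ and $Y$ have compact support. Hence on decaying functions $I$ is a compact perturbation of the Dirichlet integral. It has no null vector there: a decaying solution of $\nabla\Phi=-\frac14\Phi Y$ vanishes far out, and therefore everywhere. So $I$ is coercive and has a unique minimizer with $\Phi\to1$.

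Since $I(|\Phi|)=I(\Phi)$, the minimizer is non-negative, and by Harnack's inequality it is positive. It is smooth up to the interface on each side. Its Euler-Lagrange equations say that the metric rescaled by $\Phi^4$ is scalar flat and has equal mean curvatures on the two sides. The positive mass theorem holds for such corners~\cite{ST,Miao}. Write $\Phi=1+A/|x|+\dots$ at infinity. Integration by parts gives $I(\Phi)=-32\pi A$, so $A\le0$. The rescaled mass is $m+2A\ge0$, and thus $m\ge0$.

If (\ref{balance}) vanishes then $v\equiv0$, so $h=\hat k$. This proves Theorem 1.

\medskip
Theorem 1 still consults the interior, and it does not produce a best matched reference. To our knowledge, such references have been found only in limiting regimes~\cite{ZAY2,PNChen}, or at and near explicit solutions such as $\tau=0$ for ${\rm div}\,\alpha=0$~\cite{MTX,SCLN}. In axial symmetry both problems can be solved.

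Suppose now that $\sigma=ds^2+R(s)^2d\phi^2$ with $0\le s\le L$, and that $H$ and the orthonormal components $\alpha_s,\alpha_\phi$ depend only on $s$. \emph{No symmetry is required of $\Omega$}, which may now also have apparent horizons as inner boundaries. The axisymmetric references~\cite{SCLN} are
\begin{equation}
y^i=(\tau,\,R\cos\phi,\,R\sin\phi,\,z),\qquad R'=N\cos\bar\gamma,\quad z'=N\sin\bar\gamma,\quad 0\le\bar\gamma\le\pi,\label{ref}
\end{equation}
where $\tau(s)$ is any function with $N\ge|R'|$. The surface $\hat S$ need not be convex.

Let $\mathcal D=\gamma^A(\nabla_A-\frac12\alpha_A)$ be the Dirac operator of $S$ coupled to the normal connection. The boundary data determine the number
\begin{equation}
\Lambda:=\inf_{\lambda\ne0}\biggl(\frac{\oint4|\mathcal D\lambda|^2/H}{\oint H|\lambda|^2}\biggr)^{1/2}.\label{Lambda}
\end{equation}

\medskip\noindent\textbf{Theorem 2.} \emph{We have $\Lambda\ge1$, and $\Lambda>1$ unless $\Omega$ carries a nonzero parallel spacetime spinor.}

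(a) \emph{Every reference (\ref{ref}) satisfies}
\begin{equation}
E(\tau)\ge\frac{\Lambda-1}{8\pi}\oint_S\sqrt{N^2H^2+(\Delta\tau/\Lambda)^2}\ \ge\ \frac{\Lambda-1}{8\pi}\oint_SH\ \ge\ 0 .\label{bound}
\end{equation}
\emph{If $E(\tau)=0$, then $\Omega$ is locally a slice of Minkowski space.}

\emph{For} (b) \emph{and} (c) \emph{assume that $|R'|<1$ for $0<s<L$ and that $S$ has positive curvature at the poles. Both hold if $S$ has positive curvature.}

(b) \emph{If $\Lambda>1$, then $E$ attains its minimum over the references (\ref{ref}) at a smooth embedding. This embedding solves the Wang-Yau optimal embedding equation, and its energy is positive.}

(c) \emph{Let $\tau_0$ be a smooth axisymmetric critical point whose reference surface has a spacelike mean curvature vector of length $\bar H>H$. Then $\tau_0$ is the only minimizer among the references (\ref{ref}), up to a constant.}
\medskip

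The bound is sharp. On a round sphere of areal radius $r$ in the Schwarzschild spacetime $\Lambda=2/(rH)$, and (\ref{bound}) gives $r(1-\sqrt{1-2M/r})$, which is $E(0)$. The closest earlier result is that of Chen, Wang and Yau~\cite{CWY}. They proved (c) for $\tau_0=0$ and competitors with convex $\hat S$, and local minimality for other $\tau_0$.

\medskip
\emph{The eigenvalue.} The interior enters only through $\Lambda\ge1$. This is a spacetime form of the inequality of Hijazi and Montiel~\cite{HM}, and we follow their method; see also~\cite{HMR,Raulot}. Along $S$ split a Dirac spinor into the eigenparts $\psi_\pm$ of the boost generator $e_1e_0$. For a solution of the Witten equation on $\Omega$, the Witten identity~\cite{Witten,GHHP} reads
\begin{equation}
\int_\Omega\bigl(|\nabla\psi|^2+\text{matter term}\bigr)=\oint_S\Bigl[2\,{\rm Re}\langle\mathcal D\psi_+,\psi_-\rangle-\tfrac12H\bigl(|\psi_+|^2+|\psi_-|^2\bigr)\Bigr].\label{Witten}
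\end{equation}
The matter term is non-negative. The right side is the boost invariant Nester-Witten integral, written in the frame $e_0,e_1$. On horizons we impose the condition of~\cite{GHHP}, so that they contribute nothing.

Prescribing $\psi_+$ on $S$ is a self-adjoint elliptic boundary problem~\cite{GHHP,BC}. If $\psi_+=0$, then by (\ref{Witten}) $\psi$ is parallel and vanishes on $S$, so $\psi=0$. The problem is therefore solvable for every $\psi_+=\lambda$. Maximizing the integrand over $\psi_-$ gives
\begin{equation}
2\int_\Omega|\nabla\psi|^2\le\oint_S\bigl(4|\mathcal D\lambda|^2/H-H|\lambda|^2\bigr).\label{Hardy}
\end{equation}
Hence $\Lambda\ge1$. By ellipticity the infimum (\ref{Lambda}) is attained and its minimizers are smooth. If $\Lambda=1$, each minimizer extends to a parallel spinor.

\medskip
\emph{Two boosts.} For spinors of one handedness, referred to the frame $\partial_s,R^{-1}\partial_\phi$, the field $\lambda$ is a complex function antiperiodic in $\phi$, and
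\begin{equation*}
|\mathcal D\lambda|=\Bigl|\lambda'+\frac{R'}{2R}\lambda+\frac iR\partial_\phi\lambda-\tfrac12(\alpha_s+i\alpha_\phi)\lambda\Bigr|.
\end{equation*}
Put $\mathcal H=\Lambda H$ and take
\begin{equation}
\lambda=\sqrt{\rho/R}\;f(s)\exp\tfrac i2\Bigl(\pm\phi+\int\alpha_\phi\,ds\Bigr),\qquad \rho'/\rho=\alpha_s\pm1/R .\label{mode}
\end{equation}
Then $|\mathcal D\lambda|=\sqrt{\rho/R}\,|f'|$, and (\ref{Lambda}) gives
\begin{equation}
\int_0^L\rho\,\bigl(4f'^2/\mathcal H-\mathcal Hf^2\bigr)ds\ge0\label{Sturm}
\end{equation}
for Lipschitz $f$ supported away from the poles.

Consider the upper sign. Here $\rho$ is comparable to $s/(L-s)$, so a logarithmic cutoff extends (\ref{Sturm}) to $f(0)\ne0$. Let $f$ solve the Volterra equation
\begin{equation*}
f'=-\frac{\mathcal H}{2\rho}F,\qquad F(s)=\tfrac12\int_0^s\rho\,\mathcal Hf,\qquad f(0)=1 .
\end{equation*}
Suppose $f$ had a first zero $s_0<L$. Continued by zero beyond $s_0$, it would give equality in (\ref{Sturm}). It would then be a weak solution of the Euler-Lagrange equation, which is impossible because $f'$ jumps at $s_0$. So $f$ and $F$ are positive on $(0,L)$.

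Define $e^{\theta_+}=\rho f/F$. Define $\theta_-$ in the same way from the lower sign, starting at $s=L$ with $s$ reversed. Differentiating, we find on all of $(0,L)$
\begin{equation}
\mathcal H\cosh\theta_\pm\pm(\theta_\pm'-\alpha_s)=1/R .\label{Riccati}
\end{equation}
These boosts grow at most logarithmically at the poles. Indeed $x=f/F>0$ obeys $x'=-\frac12\mathcal H(\rho x^2+1/\rho)$, so $x\ge\int_s^L\mathcal H/(2\rho)$ and $1/x\ge\int_0^s\mathcal H\rho/2$. Together with the reversed argument this gives
\begin{equation}
e^{|\theta_\pm|}\le C/R .\label{growth}
\end{equation}

\medskip
\emph{Positivity.} Put $t=\tau'$ and $q=Rt$. Since $\hat k=\bar\gamma'/N+\sin\bar\gamma/R$, integration by parts in (\ref{E}) gives
\begin{equation}
4E=\int_0^L\Bigl[N\sin\bar\gamma-R'\bar\gamma+\alpha_sq+\max_\theta\,(\theta q'-RNH\cosh\theta)\Bigr]ds .\label{E1}
\end{equation}
We use this formula on the larger class $\mathcal Q$ of absolutely continuous $q$ with $q(0)=q(L)=0$, $N\ge|R'|$ and $\int N\,ds<\infty$.

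The main step is to combine $\theta_+$ and $\theta_-$ into one boost for which the physical Hamiltonian takes the same form as the reference term. Write $\theta_\pm=\vartheta\pm\delta$. The half sum and half difference of (\ref{Riccati}) are
\begin{equation}
\mathcal H\cosh\vartheta\cosh\delta+\delta'=1/R,\qquad \mathcal H\sinh\vartheta\sinh\delta+\vartheta'-\alpha_s=0.\label{sumdiff}
\end{equation}
Define $\gamma\in(0,\pi)$, $\eta$ and $\theta$ by
\begin{equation*}
N\cos\gamma=\tanh\delta,\qquad N\sinh\eta=t\sinh\delta,\qquad\theta=\vartheta+\eta .
\end{equation*}
Let $\zeta=N\sin\gamma=(t^2+{\rm sech}^2\delta)^{1/2}$. Then $N\cosh\eta=\zeta\cosh\delta$, and
\begin{equation*}
\zeta\eta'=t\delta'+\frac{\tanh\delta}{N^2}\,t',\qquad\zeta\gamma'=-{\rm sech}^2\delta\;\delta'+\frac{t\tanh\delta}{N^2}\,t'.
\end{equation*}
Hence $\gamma'=t\eta'-\zeta\delta'$. Multiplying the two equations (\ref{sumdiff}) by $\zeta$ and $t$ respectively, and adding, we obtain
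\begin{equation}
N\mathcal H\cosh\theta+t(\theta'-\alpha_s)=\gamma'+\frac{N\sin\gamma}R .\label{key}
\end{equation}

Use this $\theta$ in (\ref{E1}), with $\mathcal H$ in place of $H$. By (\ref{key}) the integrand of $4E_{\mathcal H}$ is at least
\begin{equation*}
N\bigl[\sin\bar\gamma+(\gamma-\bar\gamma)\cos\bar\gamma-\sin\gamma\bigr]+(q\theta-R\gamma)' .
\end{equation*}
Because $|\eta|\le|\delta|$, the boost $\theta$ also obeys (\ref{growth}). Because $\int|q|/R<\infty$, we have $q\log R\to0$ along some sequence tending to each pole. The total derivative therefore drops out, leaving
\begin{equation}
4E_{\mathcal H}\ge\int_0^LN\bigl[\sin\bar\gamma+(\gamma-\bar\gamma)\cos\bar\gamma-\sin\gamma\bigr]ds\ \ge0,\label{sine}
\end{equation}
since the sine is concave on $[0,\pi]$. Now (\ref{compare}) with $H_1=H$ and $H_2=\Lambda H$ gives (\ref{bound}) on all of $\mathcal Q$.

Suppose $E=0$. Then $\Lambda=1$, and (\ref{sine}) forces $\gamma=\bar\gamma$, that is, $\tanh\delta=R'$. Near $s=L$ we have $1+R'=O(R^2)$, so $e^{\theta_+-\theta_-}=O(R^2)$. By (\ref{growth}), $e^{\theta_+}=O(R)$. Since $F'=\frac12He^{\theta_+}F$, the function $F$ is bounded, whence $f=O(R^2)$ and $f'=O(R)$. The spinor (\ref{mode}) is then bounded, with $\mathcal D\lambda$ square integrable. It gives equality in (\ref{Sturm}), because the boundary term $-2fF$ vanishes. So it minimizes (\ref{Lambda}).

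The lower sign gives a second minimizer, independent of the first. By (\ref{Hardy}), $\Omega$ carries two independent parallel spinors of the same handedness. The spacetime curvature 2-form therefore vanishes on $\Omega$. These are the Gauss-Codazzi equations for a slice of Minkowski space, which proves (a).

\medskip
\emph{Existence.} Under the assumptions of (b) the constraint $N\ge|R'|$ is automatic. Along a minimizing sequence in $\mathcal Q$, (\ref{bound}) bounds $\oint|\Delta\tau|=2\pi\int|q'|$, and hence $\sup|q|$. So $RNH=H\sqrt{R^2+q^2}$ is bounded. The integrand of (\ref{E1}), which is convex in $q'$, is then bounded below by a fixed superlinear function of $q'$. A subsequence converges uniformly, with $q'$ converging weakly in $L^1$, and Tonelli's lower semicontinuity theorem applies. Since $N\sin\bar\gamma\ge N-1$, the limit lies in $\mathcal Q$, and it is a minimizer.

Away from the poles the first derivatives of the integrand grow at most linearly in $q'$. The Euler-Lagrange equations therefore hold. With $\theta$ now denoting the maximizing boost and $b=t/N$, they are
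\begin{equation}
q'=RNH\sinh\theta,\qquad\theta'=\alpha_s+b\Bigl(\frac{\sin\bar\gamma}R-H\cosh\theta\Bigr).\label{EL}
\end{equation}
Thus the minimizer is smooth on $(0,L)$. We treat the pole $s=0$; the other is the same. Note that $\sin\bar\gamma\ge|b|$.

First, $\theta$ is bounded near the pole. Fix a small $s_1$ and let $\theta(s_0)>0$ with $s_0<s_1$. Let $J$ be the largest interval in $(0,s_1)$ around $s_0$ on which $\theta>0$. On $J$ the function $q$ increases. There are two cases.

(i) If $q(s_0)<0$, then because $q(0)=0$ the interval $J$ begins at a point $s_2>0$ with $\theta(s_2)=0$. On $[s_2,s_0]$ we have $b<0$, so $\theta'\le C\cosh\theta$. For small $s_1$ this gives $\theta(s_0)\le1$.

(ii) If $q(s_0)\ge0$, then $b\ge0$ from $s_0$ to the right end $s_2$ of $J$. There (\ref{EL}) gives
\begin{equation*}
(\theta+\log N)'=\alpha_s+b\,(\sin\bar\gamma-R'b)/R-bHe^{-\theta}\ge-C .
\end{equation*}
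So $\theta(s_0)\le Cs_1+(\theta+\log N)(s_2)$. Either $s_2$ is the fixed point $s_1$, or $\theta(s_2)=0\ge\theta'(s_2)$. In the latter case (\ref{EL}) gives $b^2\le CR\le\frac12$ at $s_2$, so $N(s_2)\le\sqrt2$.

Hence $\theta$ is bounded above. Reversing the signs of $\theta$, $q$ and $\alpha_s$ bounds it below. Now $|q'|\le C(s+|q|)$, so $q=O(s^2)$ and $\beta=t/s$ is bounded.

For smoothness use the variable $\xi=s^2$. The functions $R/s$, $H$, $\alpha_s/s$ and $(1-R'^2)/R^2$ are smooth in $\xi$. The last equals the Gauss curvature at the pole and so is positive. Then (\ref{EL}) takes the form
\begin{equation*}
\frac{d\theta}{d\xi}=G_1(\xi,\beta,\theta),\qquad\frac d{d\xi}\Bigl(\frac Rs\,\xi\beta\Bigr)=G_2(\xi,\xi\beta^2,\theta),
\end{equation*}
with $G_1,G_2$ smooth. Along the solution $G_2$ is continuous up to $\xi=0$. If it is $C^j$, then $\xi\beta$ is $C^{j+1}$ and $\beta$ is $C^j$. It follows that $\theta$ is $C^{j+1}$. So is $\xi\beta^2$, whose derivative is $2\beta\,d(\xi\beta)/d\xi-\beta^2$. Thus $G_2$ is $C^{j+1}$. By induction $\theta$, $\tau$ and $z$ are smooth in $\xi$, and (\ref{ref}) is a smooth embedding.

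The left side of the optimal embedding equation~\cite{WY,CWY} is the gradient of $E$. At our minimizer it is an axisymmetric function orthogonal to all axisymmetric variations, so it vanishes. This proves (b).

\medskip
\emph{Uniqueness.} We combine (a) with the comparison argument of~\cite{CWY}. The assumptions on $R$ give $|d\tau_0/dz|<1$, including at the poles. So the reference surface $S_0$ of $\tau_0$ bounds the spacelike region $y^0=\tau_0(z)$ in Minkowski space. It is untrapped, since its mean curvature vector is spacelike and its outward expansion is positive at a pole.

Let $\bar E(\tau)$ be the energy of $S_0$, regarded as a physical surface with data $\bar H,\bar\alpha$. By (a), $\bar E(\tau)\ge0=\bar E(\tau_0)$. By (\ref{compare}),
\begin{equation*}
8\pi(E-\bar E)=\oint_S\Bigl[\int_H^{\bar H}\sqrt{1+|\nabla\tau|^2+(\Delta\tau/x)^2}\,dx+(\alpha-\bar\alpha)(\nabla\tau)\Bigr].
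\end{equation*}
This is strictly convex in $\tau$ modulo constants. It is stationary at $\tau_0$, because $E$ and $\bar E$ both are. So $\tau_0$ minimizes $\bar E$ and strictly minimizes $E-\bar E$, which proves (c).

\medskip
The opening question is not settled in full. Without symmetry we still need (A1), a regular Jang solution and the bound (\ref{hyp}), and we do not know the best constant in that bound. In axial symmetry, minimality and uniqueness are proved among axisymmetric references.

Within these limits the common value of~\cite{CLN} has three further properties: (a) it remains non-negative when the generalized mean curvature is negative but above $-2\sqrt{\hat K}$; (b) in axial symmetry it is non-negative with no admissibility condition at all, and vanishes only for flat data; (c) on a positively curved axisymmetric surface enclosing no parallel spinor, a smooth best matched reference exists and gives a strictly positive mass.

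\begin{thebibliography}{99}
\bibitem{ZAY} B.~Zhao, L.~Andersson and S.-T.~Yau, ``Some remarks on Wang-Yau quasi-local mass,'' arXiv:2402.19310.
\bibitem{Freud} Ph.~Freud, Ann.\ Math.\ {\bf 40}, 417 (1939).
\bibitem{CLN} C.-M.~Chen, J.-L.~Liu and J.~M.~Nester, ``Gravitational energy is well defined,'' Int.\ J.\ Mod.\ Phys.\ D {\bf 27}, 1847017 (2018); ``Quasi-local energy from a Minkowski reference,'' arXiv:1811.05640.
\bibitem{LiuYu} J.-L.~Liu and C.~Yu, ``Chen-Nester-Tung quasi-local energy and Wang-Yau quasi-local mass,'' arXiv:1604.05302.
\bibitem{WY} M.-T.~Wang and S.-T.~Yau, ``Isometric embeddings into the Minkowski space and new quasi-local mass,'' Commun.\ Math.\ Phys.\ {\bf 288}, 919 (2009).
\bibitem{SY} R.~Schoen and S.-T.~Yau, ``Proof of the positive mass theorem. II,'' Commun.\ Math.\ Phys.\ {\bf 79}, 231 (1981).
\bibitem{AKY} A.~Alaee, M.~Khuri and S.-T.~Yau, ``Geometric inequalities for quasi-local masses,'' arXiv:1910.07081.
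\bibitem{Chow} T.-K.~A.~Chow, ``Quasilocal mass and rigidity for spin initial data sets,'' arXiv:2612.15231.
\bibitem{ST} Y.~Shi and L.-F.~Tam, ``Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature,'' J.\ Differential Geom.\ {\bf 62}, 79 (2002).
\bibitem{ST04} Y.~Shi and L.-F.~Tam, ``Some lower estimates of ADM mass and Brown-York mass,'' arXiv:math/0406559.
\bibitem{ST19} Y.~Shi and L.-F.~Tam, ``Positivity of Brown-York mass with quasi-positive boundary data,'' arXiv:1901.09545.
\bibitem{Bar} C.~B\"ar, ``Upper bound for the total mean curvature of spin fill-ins,'' arXiv:2601.06713.
\bibitem{FHH} G.~Frenck, B.~Hanke and S.~Hirsch, ``Surgery and total mean curvature,'' arXiv:2601.10617.
\bibitem{ZWang} Z.~Wang, ``Unbounded total mean curvature with prescribed boundary metric,'' arXiv:2611.04762.
\bibitem{Bartnik} R.~Bartnik, ``Quasi-spherical metrics and prescribed scalar curvature,'' J.\ Differential Geom.\ {\bf 37}, 31 (1993).
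\bibitem{Miao} P.~Miao, ``Positive mass theorem on manifolds admitting corners along a hypersurface,'' Adv.\ Theor.\ Math.\ Phys.\ {\bf 6}, 1163 (2002).
\bibitem{ZAY2} B.~Zhao, L.~Andersson and S.-T.~Yau, ``Strong field behavior of Wang-Yau quasi-local energy,'' arXiv:2406.10751, \S2.2 and references therein.
\bibitem{PNChen} P.-N.~Chen, ``Near horizon limit of the Wang-Yau quasi-local mass,'' arXiv:2408.02917.
\bibitem{MTX} P.~Miao, L.-F.~Tam and N.~Xie, ``Critical points of Wang-Yau quasi-local energy,'' Ann.\ Henri Poincar\'e {\bf 12}, 987 (2011).
\bibitem{SCLN} G.~Sun, C.-M.~Chen, J.-L.~Liu and J.~M.~Nester, ``An optimal choice of reference for the quasi-local gravitational energy and angular momentum,'' arXiv:1307.1039.
\bibitem{CWY} P.-N.~Chen, M.-T.~Wang and S.-T.~Yau, ``Minimizing properties of critical points of quasi-local energy,'' arXiv:1302.5321.
\bibitem{HM} O.~Hijazi and S.~Montiel, ``A holographic principle for the existence of parallel spinor fields and an inequality of Shi-Tam type,'' Asian J.\ Math.\ {\bf 18}, 489 (2014).
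\bibitem{HMR} O.~Hijazi, S.~Montiel and S.~Raulot, ``On a Liu-Yau type inequality for surfaces,'' arXiv:1502.04087.
\bibitem{Raulot} S.~Raulot, ``Dirac eigenvalues and spacetime mean curvature estimates for DEC spin fill-ins,'' arXiv:2609.08720; T.-K.~A.~Chow, ``Sharp fill-in inequalities and rigidity for spin initial data sets,'' arXiv:2611.19617.
\bibitem{Witten} E.~Witten, ``A new proof of the positive energy theorem,'' Commun.\ Math.\ Phys.\ {\bf 80}, 381 (1981).
\bibitem{GHHP} G.~W.~Gibbons, S.~W.~Hawking, G.~T.~Horowitz and M.~J.~Perry, ``Positive mass theorems for black holes,'' Commun.\ Math.\ Phys.\ {\bf 88}, 295 (1983).
\bibitem{BC} R.~Bartnik and P.~T.~Chru\'sciel, ``Boundary value problems for Dirac-type equations, with applications,'' arXiv:math/0307278.
\end{thebibliography}

\end{document}
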